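\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Park}{\mathcal{PW}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}

\title{Fixed Points of Parking Words in Weyl Chambers}
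\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCammond, Thomas, and Williams characterized the $(m,n)$-parking words by the existence of a fixed point in a Weyl chamber of type $A$. We extend their theorem to arbitrary words of vectors and all finite reflection groups, determine the fixed and periodic points, and show that every orbit of a parking word becomes periodic in finite time. In type $A$ we identify the fixed regions for all $m$ and $n$, answering their question. We also prove that iteration from the center of the fundamental alcove reaches a fixed point within $O(m^2\log(mn))$ rounds, and that this order is optimal when $n\geq 40m^{1+\varepsilon}$ and $m\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parking Words}
\emph{Throughout, $m$ and $n$ are arbitrary positive integers and $d=\gcd(m,n)$.} For a word $\pp=p_1\cdots p_n$ in the alphabet $[m]=\{0,\dots,m-1\}$, put
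\[\delta_j:=\big|\{t:p_t<j\}\big|-\frac{jn}{m}\qquad(0\leq j\leq m).\]
The word belongs to the set $\Park_m^n$ of \defn{$(m,n)$-parking words} if every $\delta_j$ is nonnegative. McCammond, Thomas, and Williams~\cite{MTW} let the letter $i$ act on a weakly increasing vector $x=(x_0,\dots,x_{m-1})$ by
\begin{equation}\label{eq:typeA}
x\mapsto\sort(x+e_i)-\tfrac1m\one,\qquad \one=(1,\dots,1),
\end{equation}
and words act from left to right. (We have divided their coordinates by $m$.)

\begin{theorem}[{\cite[Theorem 1.1]{MTW}}]\label{thm:MTW}
Among vectors with sum zero, a word in $[m]^n$ fixes some point exactly when it is a parking word. It then fixes one point if $d=1$, and infinitely many if $d>1$.
\end{theorem}

They also find that the fixed set is convex of dimension $d-1$, and they ask for an explicit description of it when $d>1$~\cite[Section 3.4]{MTW}. Nelson~\cite{Nel} related the action to $(m,n)$-invariant sets and, for $d=1$, showed that the periodic points form an alcove. We strengthen Theorem~\ref{thm:MTW} in three ways: we remove the restriction on the group and on the letters, we describe the fixed regions, and we estimate how long it takes to reach them.

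\subsection{Parking Words for Reflection Groups}
Let $W$ be a finite reflection group acting on a Euclidean space $V$, with simple roots $\alpha_i$, closed chamber $C$, and dual cone $C^*=\sum_i\RR_{\geq0}\alpha_i$. Write $x^+$ for the point of $C$ in the $W$-orbit of $x$. We take \emph{every} vector $v\in V$ as a letter, acting on $C$ by $x\mapsto(x+v)^+$. A word $\vv=v_1\cdots v_n$ has \defn{drift} $s=v_1+\dots+v_n$, and we call it \defn{parking} if $-s\in C^*$.

The \defn{trajectory} of $x\in C$ is given by $x(0)=x$ and $x(t)=(x(t-1)+v_t)^+$, so that $\vv(x)=x(n)$. The point $x$ is \defn{regular} if $x(0),\dots,x(n)$ all lie in the interior $C^\circ$. An \defn{itinerary} $\ww=(w_1,\dots,w_n)\in W^n$ defines isometries $g_t$ and a polyhedral \defn{cell} $P_\ww$ by
\[g_0(x)=x,\quad g_t(x)=w_t\big(g_{t-1}(x)+v_t\big),\quad P_\ww=\{x: g_t(x)\in C\text{ for }0\leq t\leq n\}.\]
On $P_\ww$ the word acts as $g:=g_n$, whose linear part $w:=w_n\cdots w_1$ we call the \defn{monodromy}.

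\begin{theorem}\label{thm:main}
Let $W$ be any finite reflection group and let $\vv\in V^n$.
\begin{enumerate}
\item The word $\vv$ has a fixed point if and only if it is parking.
\item If $\vv$ is parking, then exactly one cell $P_\ww$ contains a regular fixed point. For this itinerary, $g$ has finite order, and the sets of fixed and periodic points are
\[\Fix(\vv)=\{x\in P_\ww: g(x)=x\},\qquad \Per(\vv)=\bigcap_{k\geq0}g^{-k}(P_\ww).\]
The first is a polyhedron of dimension $\dim\ker(1-w)$ with recession cone $C\cap s^\perp$. The second is a polyhedron of full dimension, and every orbit enters it after finitely many steps.
\item Let $\nu$ be the point of $C$ nearest to $s$. For every $x\in C$, the sequence $\vv^k(x)-k\nu$ is eventually periodic.
\end{enumerate}
\end{theorem}

The action \eqref{eq:typeA} is the case $W=\mathfrak S_m$ with letters $e_i-\frac1m\one$. Here $\alpha_j=e_j-e_{j-1}$ and $s=-\sum_j\delta_j\alpha_j$, so the two meanings of ``parking'' agree. These letters are minuscule, and Theorem~\ref{thm:minuscule} computes $\dim\Fix(\vv)$ for minuscule letters in every Weyl group. The role of $\gcd(m,n)$ is taken by the number of orbits of a symmetry of the affine Dynkin diagram.

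\subsection{The Waldspurger Decomposition}
Waldspurger~\cite{Wal} proved that $C^*$ is the disjoint union of the cones $(1-w)C^\circ$ for $w\in W$. Meinrenken~\cite{Mei} found an affine analogue, and Bibikov and Zhgoon~\cite{BZ} derived both results from a fixed point lemma for a single isometry. Waldspurger's theorem says precisely that a parking word with \emph{one} letter has a regular fixed point, with a unique itinerary. Theorem~\ref{thm:main} is therefore a common generalization of his theorem and Theorem~\ref{thm:MTW}; see Corollary~\ref{cor:wald}.

\subsection{Fixed Regions}
Return to type $A$, and write $m=dm'$ and $n=dn'$. A \defn{weave} is a set partition of $\{1,\dots,n\}$ into $d$ blocks of size $n'$, together with a labeled $(m',n')$-Dyck path for each block. Definition~\ref{def:weave} attaches to each weave an explicit deformation of the braid arrangement in $\RR^d$.

\begin{theorem}\label{thm:regions}
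The words in $\Park_m^n$ are in bijection with the pairs consisting of a weave and a region of its arrangement. The fixed set of a word is the image of the closure of its region under the explicit affine embedding \eqref{eq:embed}.
\end{theorem}

The closest earlier result is for unlabeled paths. Gorsky, Mazin, and Vazirani~\cite{GMV17} classify $(m,n)$-invariant sets by sliding $d$ coprime invariant sets past one another; see~\cite{GMO} and~\cite[Section 2]{Nel} for the formulation by arrangements. We borrow this idea of sliding. The sets $\Fix(\pp)$ also depend on the order of the letters, which the weave records.

\subsection{Inverting the Zeta Map}
For $\pp\in\Park_m^n$, consider the orbit
\[a^0=\tfrac1m(0,1,\dots,m-1),\qquad a^{k+1}=\pp(a^k).\]
When $d=1$, this is the procedure that Gorsky, Mazin, and Vazirani proposed for inverting the rational Pak--Stanley labeling, and hence the zeta map~\cite[Section 7.1]{GMV16}. Their conjecture that it stabilizes is addressed at the end of~\cite{MTW}, and Nelson~\cite[Section 7]{Nel} proves that finitely many steps suffice. Monotone inversion algorithms for unlabeled paths appear in~\cite{TW,GX}. Let $T(\pp)$ be the least $k$ for which $a^k$ is fixed.

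\begin{theorem}\label{thm:time}
For all $m,n$ and all $\pp\in\Park_m^n$,
\[T(\pp)\leq48\,m^2\ln(m^3n).\]
The diagonal word $p_t=\lfloor(t-1)m/n\rfloor$ satisfies
\[T(\pp)\geq\frac{m^2}{27}\ln\frac{n}{40m}\ \text{ if }m\geq3,\qquad
T(\pp)\geq\frac{(m^2-1)(n^2-1)}{12n(m+n)}\ \text{ if }d=1.\]
\end{theorem}

For fixed $\varepsilon>0$, the worst case is thus $\Theta(m^2\log n)$, uniformly for $m\geq3$ and $n\geq40m^{1+\varepsilon}$. For all coprime $n>m\geq 3$, the bounds agree up to a factor $O(\log m)$. We do not determine the exact order when $n$ is close to $m$ or smaller than $m$.

\subsection{Outline of the Paper}
Section~\ref{sec:words} collects the properties of folding that we need, and Section~\ref{sec:char} proves Theorem~\ref{thm:main}. Section~\ref{sec:regions} treats minuscule letters and proves Theorem~\ref{thm:regions}. Section~\ref{sec:time} proves Theorem~\ref{thm:time}.

\section{Words and Actions}\label{sec:words}

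\emph{In this section and the next, $W$ is any finite reflection group. It may fix nonzero vectors of $V$.}

\subsection{Folding}
Recall that $x^+-x\in C^*$ for all $x\in V$~\cite[Section 1.12]{Hum}.

\begin{lemma}\label{lem:fold}
\begin{enumerate}
\item If $C$ contains the closed ball of radius $c\geq0$ about $b$, then
\[|y-b|^2-|y^+-b|^2\geq2c\,|y^+-y|\qquad\text{for all }y\in V.\]
\item For all $y,z\in V$, we have $|y^+-z^+|\leq|y-z|$.
\item For each $z\in V$, equality holds in (2) for all $y$ close enough to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|y^+|=|y|$, the left side of (1) is $2\ip{y^+-y}{b}$. The vector $y^+-y$ pairs nonnegatively with every point of the ball, which gives (1). For (2), apply an element of $W$ to both points so that $z\in C$, and use (1) with $c=0$. For (3), let $r>0$ be smaller than the distance to $C$ from each point of $Wz\setminus C$. If $|y-z|\leq r$ and $y^+=wy$, then $wz$ is within $r$ of $C$, and so $wz=z^+$.
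\end{proof}

\subsection{Cells}
By Lemma~\ref{lem:fold}, a word never increases distances, and it preserves the distance from a given point to all sufficiently near points. As in~\cite[Lemma 2.4]{MTW}, it follows that $\Fix(\vv)$ is closed and convex. Also,
\begin{equation}\label{eq:near}
|x(t)-x|\leq M:=|v_1|+\dots+|v_n|\qquad(0\leq t\leq n).
\end{equation}
The cells cover $C$. A regular point belongs to just one cell, and lies in its interior.

\begin{lemma}\label{lem:average}
For $x,y\in C$, the vector $\vv(x)-\vv(y)$ lies in the convex hull of the $W$-orbit of $x-y$.
\end{lemma}

\begin{proof}
Cut the segment from $y$ to $x$ into finitely many pieces, each inside a cell. On each piece, $\vv$ is affine with linear part in $W$.
\end{proof}

\section{Fixed and Periodic Points}\label{sec:char}

Theorem~\ref{thm:main} follows from four lemmas:
\begin{itemize}
\item Lemma~\ref{lem:exist}: a word has a fixed point exactly when it is parking.
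\item Lemma~\ref{lem:regular}: a parking word has a regular fixed point.
\item Lemma~\ref{lem:absorb}: every orbit eventually follows the itinerary of that point.
\item Lemma~\ref{lem:escape}: a non-parking word is governed by a parabolic subgroup.
\end{itemize}

\subsection{Existence}
As in~\cite{MTW}, the fixed point comes from Brouwer's theorem.

\begin{lemma}\label{lem:exist}
$\Fix(\vv)$ is nonempty if and only if $\vv$ is parking.
\end{lemma}

\begin{proof}
Each vector $x(t)-x(t-1)-v_t$ lies in $C^*$. If $x(n)=x(0)$, these vectors add up to $-s$, and so $\vv$ is parking.

Conversely, let $\vv$ be parking. Then $s$ lies in the span of the roots, and $\vv$ preserves the component of $x$ orthogonal to that span. Projecting the letters, we may assume that the roots span $V$.

Suppose first that $-s$ is interior to $C^*$, so that $\ip{x}{s}\leq-c|x|$ on $C$ for some $c>0$. By \eqref{eq:near},
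\[|\vv(x)|^2-|x|^2=\sum_t\big(2\ip{x(t-1)}{v_t}+|v_t|^2\big)\leq-2c|x|+3M^2.\]
Put $r=3M^2/2c$. The word does not increase the norm of a point with $|x|\geq r$, and it moves each point by at most $M$. It therefore maps $\{x\in C:|x|\leq r+M\}$ to itself and has a fixed point there.

The words just treated are dense among the parking words. The set of words with a fixed point is closed, since it is the union over $\ww\in W^n$ of the polyhedral cones
\[\big\{(w_t^{-1}y_t-y_{t-1})_{t=1}^n\;:\;y_1,\dots,y_n\in C,\ y_0=y_n\big\}.\qedhere\]
\end{proof}

\subsection{Regular Fixed Points}
The next lemma is a version for words of the key lemmas in~\cite{Wal,BZ}. The idea of applying Brouwer's theorem again on a small sphere also appears in~\cite[Lemma 3.5]{MTW}.

\begin{lemma}\label{lem:regular}
Every point in the relative interior of $\Fix(\vv)$ is regular.
\end{lemma}

\begin{proof}
Let $x$ be such a point. We first show that $x\in C^\circ$. Suppose instead that $x$ lies on a wall. Let $U$ be the tangent cone of $C$ at $x$, and let $L$ be the linear space parallel to the affine hull of $\Fix(\vv)$. Then $L$ is parallel to every wall through $x$. Projecting an interior vector of $U$ to $L^\perp$ gives a vector $e$ in the cone $K:=U\cap L^\perp$ with $-e\notin K$.

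Choose $r>0$ so small that $\phi(u):=\vv(x+u)-x$ is defined and satisfies $|\phi(u)|=|u|$ for all $u\in U$ with $|u|\leq r$. Clearly $\phi(u)\in U$. For small $l\in L$, the point $x+l$ is fixed, so $|\phi(u)-l|\leq|u-l|$ and hence $\ip{\phi(u)}{l}\geq\ip{u}{l}$. The same holds for $-l$, so these pairings are equal. Thus $\phi$ maps the compact convex set $K_r=\{u\in K:|u|\leq r\}$ to itself.

For $\epsilon>0$, the map
\[u\mapsto r\,\frac{\phi(u)+\epsilon e}{|\phi(u)+\epsilon e|}\]
is continuous from $K_r$ to itself, because $-e\notin K$. It has a fixed point, necessarily of length $r$. A limit $u$ of these points as $\epsilon\to0$ satisfies $|u|=r$ and $\phi(u)=u$. Then $x+u$ is fixed, so $u\in L\cap L^\perp$, a contradiction.

Now let $\vv'=v_{t+1}\cdots v_nv_1\cdots v_t$. The words $v_1\cdots v_t$ and $v_{t+1}\cdots v_n$ give mutually inverse maps between $\Fix(\vv)$ and $\Fix(\vv')$, and neither increases distances. They are isometries of convex sets, hence affine. So $x(t)$ is in the relative interior of $\Fix(\vv')$, and $x(t)\in C^\circ$ by the first part.
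\end{proof}

\subsection{Periodic Points}
The following argument adapts Motzkin and Schoenberg's proof that the reflection method for linear inequalities terminates~\cite{MS}.

\begin{lemma}\label{lem:absorb}
Let $b\in P_\ww$ be a regular fixed point of $\vv$. Then $g$ has finite order, and every orbit of $\vv$ enters $\mathcal P:=\bigcap_{k\geq0}g^{-k}(P_\ww)$.
\end{lemma}

\begin{proof}
The map $g$ fixes $b$ and has linear part in $W$, so it has finite order. Extend $v_t$ and $w_t$ periodically, and define $g_t$ and trajectories for all $t\geq0$. The sequence $(g_t)$ is periodic. The points $b(t)=g_t(b)$ are centers of balls in $C$ of a common radius $c>0$.

Let $x\in C$ and put $y(t)=w_t(x(t-1)+v_t)$. Then $x(t)=y(t)^+$ and $|y(t)-b(t)|=|x(t-1)-b(t-1)|$. Lemma~\ref{lem:fold}(1) gives
\[2c\,|x(t)-y(t)|\leq|x(t-1)-b(t-1)|^2-|x(t)-b(t)|^2,\]
so $\sum_t|x(t)-y(t)|$ is finite. Put $\xi_t=g_t^{-1}(x(t))$. Since $\xi_{t-1}=g_t^{-1}(y(t))$, we have $|\xi_t-\xi_{t-1}|=|x(t)-y(t)|$, and $\xi_t$ converges to some $\xi$.

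The sequence $z(t)=g_t(\xi)$ is periodic, and $|x(t)-z(t)|=|\xi_t-\xi|\to0$. Hence every $z(t)$ lies in $C$, which says that $\xi\in\mathcal P$. Apply Lemma~\ref{lem:fold}(3) at the finitely many points $z(t)$. For large $t$, it gives
\[|\xi_t-\xi|=|y(t)^+-z(t)|=|y(t)-z(t)|=|\xi_{t-1}-\xi|.\]
This distance is eventually constant and tends to zero, so it is eventually zero. Thus $\vv^k(x)=g^k(\xi)\in\mathcal P$ for large $k$.
\end{proof}

\subsection{Non-parking Words}
\begin{lemma}\label{lem:escape}
For every word $\vv$ and every $x\in C$, the sequence $\vv^k(x)-k\nu$ is eventually periodic.
\end{lemma}

\begin{proof}
A parking word has $\nu=0$ and is covered by Lemmas~\ref{lem:exist}--\ref{lem:absorb}. In general, $\nu-s$ lies in $C^*$ and is orthogonal to $\nu$. It is therefore a nonnegative combination of the $\alpha_i$ with $i\in J:=\{i:\ip{\alpha_i}{\nu}=0\}$. So the word $v_1\cdots v_{n-1}(v_n-\nu)$ is parking for the parabolic subgroup $W_J$. Let $F$ be its action on the chamber of $W_J$. Since $W_J$ fixes $\nu$, the map $F$ commutes with translation by $\nu$, and the $W_J$-action of $\vv$ is $y\mapsto F(y)+\nu$.

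Suppose that $y\in C$ is within a given distance of $\tau\nu$, where $\tau$ is large. By \eqref{eq:near}, the $W_J$-trajectory of $y$ stays on the positive side of all walls outside $J$. It is then also the $W$-trajectory, and $\vv(y)=F(y)+\nu$.

Taking a fixed point $b$ of $F$ and $\tau$ large, we get $\vv^k(b+\tau\nu)=b+(\tau+k)\nu$ for all $k$. Hence $\vv^k(x)$ stays within a bounded distance of $k\nu$. From some index on, $\vv^k(x)-k\nu$ is therefore an orbit of $F$, and the parking case applies.
\end{proof}

\subsection{Summary}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (3) are Lemmas~\ref{lem:exist} and~\ref{lem:escape}. For (2), take a regular fixed point $b\in P_\ww$. On $\mathcal P$, the word acts as the bijection $g$ of finite order, and every orbit enters $\mathcal P$. So $\Per(\vv)=\mathcal P$, and the formula for $\Fix(\vv)$ follows. In particular, all regular fixed points lie in $P_\ww$, which proves uniqueness. The dimensions are as claimed because $b$ is interior to $\mathcal P$.

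A vector $u$ is in the recession cone of $\Fix(\vv)$ when $wu=u$ and $w_t\cdots w_1u\in C$ for $0\leq t\leq n$. Equivalently, $u\in C$ and $w_tu=u$ for all $t$. Since $v_t=w_t^{-1}b(t)-b(t-1)$,
\[-\ip{s}{u}=\sum_t\ip{b(t)}{u-w_tu}.\]
For $u\in C$, each term is nonnegative and vanishes only when $w_tu=u$. So the recession cone is $C\cap s^\perp$.
\end{proof}

The existence and uniqueness of $\ww$ can be restated as follows. For $n=1$, this is Waldspurger's theorem, up to sign.

\begin{corollary}\label{cor:wald}
The cone of parking words in $V^n$ is the disjoint union, over $\ww\in W^n$, of the cones
\[\big\{(w_t^{-1}y_t-y_{t-1})_{t=1}^n\;:\;y_1,\dots,y_n\in C^\circ,\ y_0=y_n\big\}.\]
\end{corollary}

\section{Fixed Regions}\label{sec:regions}

\subsection{Minuscule Letters}
\emph{In this subsection, $W$ is the Weyl group of an irreducible crystallographic root system $\Phi$ spanning $V$.} Let $\Lambda$ and $Q^\vee$ be the coweight and coroot lattices. The hyperplanes $\ip{x}{\alpha}\in\ZZ$ cut $V$ into alcoves. The homomorphism $W\ltimes\Lambda\to\Lambda/Q^\vee$ restricts to an isomorphism on the stabilizer $\Omega$ of the fundamental alcove~\cite[Chapter VI, \S2.3]{Bou}. The group $\Omega$ permutes the vertices of that alcove, which are the nodes of the affine Dynkin diagram. A letter $v$ is \defn{minuscule} if $\ip{v}{\alpha}\in\{-1,0,1\}$ for all $\alpha\in\Phi$.

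\begin{theorem}\label{thm:minuscule}
Let $\vv$ be a parking word with minuscule letters, and let $\omega\in\Omega$ have the same class as $s$ in $\Lambda/Q^\vee$. Then the map $g$ of Theorem~\ref{thm:main} is conjugate to $\omega$ in $W\ltimes\Lambda$. Consequently,
\[\dim\Fix(\vv)=\big|\{\text{orbits of $\omega$ on the affine Dynkin diagram}\}\big|-1,\]
and the order of $\vv$ on $\Per(\vv)$ is the order of $\omega$.
\end{theorem}

\begin{proof}
Let $b$ be a regular fixed point, and put $\Phi_t^+=\{\alpha\in\Phi:\ip{b(t)}{\alpha}\in\ZZ_{>0}\}$. For $\alpha\in\Phi_{t-1}^+$, the integer
\[\ip{b(t)}{w_t\alpha}=\ip{b(t-1)}{\alpha}+\ip{v_t}{\alpha}\]
is nonnegative, and it is nonzero by regularity. So $w_t\Phi_{t-1}^+\subseteq\Phi_t^+$. It follows that $w$ permutes $\Phi_0^+$ and fixes the sum $\rho$ of its elements.

The set $\Phi_0^+$ is a positive system for the subsystem of roots that pair integrally with $b$. Hence $\rho$ is orthogonal to no root of that subsystem. For small $\epsilon>0$, the point $b+\epsilon\rho$ is thus fixed by $g$ and interior to an alcove. So $g$ stabilizes an alcove and is conjugate to an element of $\Omega$. The class of $g$ in $\Lambda/Q^\vee$ is that of $s$, so this element is $\omega$. Finally, the fixed space of $\omega$ is affinely spanned by the barycenters of its orbits on the vertices.
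\end{proof}

For $\pp\in\Park_m^n$, the element $\omega$ is the $n$th power of a rotation of order $m$, whose linear part is an $m$-cycle. So the monodromy has $d$ cycles of length $m'$, and we recover Theorem~\ref{thm:MTW} and the dimension $d-1$. We also find that the action on periodic points has order $m/d$.

\begin{remark}
The hypothesis on the letters cannot be dropped. In rank one, the negative coroot acts by $x\mapsto|x-2|$. This map has a single fixed point, although $\omega$ is trivial.
\end{remark}

\subsection{Weaves}
\emph{For the rest of the paper we use the action \eqref{eq:typeA} on all weakly increasing vectors in $\RR^m$.} Fixed sets are then invariant under adding multiples of $\one$. We postpone the subtractions to the end of the word, and write
\[x(t)=\sort\big(x(t-1)+e_{p_t}\big),\qquad x(n)=\pp(x)+\tfrac nm\one.\]

A \defn{track} is a sequence $X_0,\dots,X_{n'}\subset\ZZ$ of complete residue systems modulo $m'$ such that $\min X_0=0$, each $X_k$ arises from $X_{k-1}$ by increasing one element by $m'$, and $X_{n'}=X_0+n'$. Tracks are the parking $(m',n')$-filter tuples of~\cite[Section 4.3]{MTW}, recorded by their row minima. They are read off directly from labeled $(m',n')$-Dyck paths, and there are $(m')^{n'-1}$ of them.

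\begin{definition}\label{def:weave}
A \defn{weave} is a set partition of $\{1,\dots,n\}$ into $d$ blocks of size $n'$, with a track $X^B$ for each block $B$. Write $X^B(t)$ for the term of $X^B$ with index $|B\cap\{1,\dots,t\}|$. The \defn{arrangement} of the weave lies in the space $\RR^d$ with coordinates $z_B$. It consists of the hyperplanes
\[z_B+\xi=z_{B'}+\xi'\qquad\big(B\neq B',\ \ 0\leq t<n,\ \ \xi\in X^B(t),\ \ \xi'\in X^{B'}(t)\big).\]
\end{definition}

For $z$ off the arrangement, each set $Y(t)=\bigcup_B\big(z_B+X^B(t)\big)$ has $m$ elements. One element moves between times $t-1$ and $t$. Let $p_t$ be the number of elements of $Y(t-1)$ below it. The word $\pp=p_1\cdots p_n$ depends only on the weave and on the region containing $z$. Since $Y(n)=Y(0)+n'$, the point
\begin{equation}\label{eq:embed}
x=\frac1{m'}\sort\bigcup_B\big(z_B+X^B_0\big)
\end{equation}
is a regular fixed point of $\pp$. In particular, $\pp$ is parking. On the closure of each region, \eqref{eq:embed} is affine and injective when the union is counted with multiplicity.

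\begin{proof}[Proof of Theorem~\ref{thm:regions}]
Let $x$ be a regular fixed point of $\pp\in\Park_m^n$. Regard the entries of $m'x$ as particles, one of which advances by $m'$ at each time. A particle ends at distance $n'$ above the starting place of its image under the monodromy $w$.

Take a cycle of $w$, and let $Z$ be the set of starting places of its $m'$ particles. They end at $Z+n'$, so together they move exactly $n'$ times. Let $B$ be the set of these times. The multiset $Z\bmod m'$ is invariant under adding $n'$, and hence under adding $1$ (compare~\cite[Lemma 2.5]{MTW}). So $Z-\min Z$ is a complete residue system. The motion of these particles is therefore a track, translated by $z_B=\min Z$. This gives a weave and a point $z$ off its arrangement that produce $(\pp,x)$.

No other weave and point produce $(\pp,x)$. Indeed, adding $n'$ permutes the residues modulo $m'$ cyclically, so the particles of any one track form a single cycle of $w$.

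By Theorem~\ref{thm:main}, all regular fixed points of $\pp$ have the same itinerary. They form a nonempty convex set with closure $\Fix(\pp)$, and any two differ by a vector that is constant on the cycles of $w$. They therefore give the same weave, and their points $z$ form a convex set that avoids the arrangement. This set lies in one region. It is the whole region, because every point of that region produces $\pp$.
\end{proof}

\begin{example}
For $m=n$ there is one weave, with singleton blocks. Its hyperplanes are $z_j-z_i\in\{0,1\}$ for $i<j$, which is the Shi arrangement. For $(m,n)=(2,4)$, the weaves $12|34$, $13|24$, and $14|23$ have $4$, $3$, and $4$ regions. These account for the $11$ words in $\Park_2^4$.
\end{example}

\section{The Time to Reach a Fixed Point}\label{sec:time}

\emph{We assume $m\geq2$, as Theorem~\ref{thm:time} is trivial for $m=1$.}

\subsection{Pushes}
Put $S_j(x)=x_0+\dots+x_{j-1}$. For $0<j<m$, put
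\[\gap_j(x)=x_j-x_{j-1}=S_{j+1}(x)-2S_j(x)+S_{j-1}(x).\]
For weakly increasing vectors, write $x\preceq y$ if $S_j(x)\geq S_j(y)$ for all $j$, with equality at $j=m$. This is the majorization order.

Let $x'=\sort(x+e_i)$. Then $x\leq x'\leq x+\one$ entrywise. The \defn{push} at wall $j$ is $S_j(x+e_i)-S_j(x')\geq0$. It is positive only if $j>i$ and $x_j<x_i+1$. In that case $x_{j-1},x_j,x'_{j-1},x'_j$ all lie in $[x_i,x_i+1]$, so that
\begin{equation}\label{eq:push}
\text{a positive push at wall $j$ forces }\gap_j(x)\leq1\text{ and }\gap_j(x')\leq1.
\end{equation}
If $\Pi_j(x)$ is the total push at wall $j$ along the trajectory of $x$, then
\begin{equation}\label{eq:balance}
S_j(\pp(x))=S_j(x)+\delta_j-\Pi_j(x).
\end{equation}

\begin{lemma}\label{lem:monotone}
For $\pp\in\Park_m^n$, we have $a^0\preceq a^1\preceq a^2\preceq\cdots$. The sequence is eventually equal to a fixed point $a^\infty$.
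\end{lemma}

\begin{proof}
We first check that $x\mapsto\sort(x+e_i)$ preserves $\preceq$ on integer vectors. This map adds $1$ to the last entry equal to $x_i$. For the relation $x\preceq y$ to be destroyed at $j$, we would need $i<j<m$ with $S_j(x)=S_j(y)$, $x_i=x_j$, and $y_i<y_j$. Comparing $S_{j+1}$ gives $x_j\geq y_j$. Then $x_l\geq y_l$ for $i\leq l<j$, strictly at $l=i$. This gives $S_i(x)<S_i(y)$, a contradiction.

The entrywise rounding $x\mapsto\lfloor x+\theta\one\rfloor$ commutes with $x\mapsto\sort(x+e_i)$. The vectors $a^0$ and $a^1$ have the same sum and the same set of fractional parts, so their roundings have the same sum. The entries of $\lfloor a^0+\theta\one\rfloor$ differ by at most $1$, and hence $\lfloor a^0+\theta\one\rfloor\preceq\lfloor a^1+\theta\one\rfloor$. Apply the letters of $\pp^k$ and integrate over $\theta\in[0,1]$ to get $a^k\preceq a^{k+1}$. The sequence is also eventually periodic by Theorem~\ref{thm:main}, so it is eventually constant.
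\end{proof}

\subsection{The Upper Bound}
Fix $k$ such that $a=a^k$ is not fixed. Let $b$ be the point of $\Fix(\pp)$ nearest to $a$, and put
\[u=a-b,\qquad u'=\pp(a)-b.\]
Both vectors have sum zero. Let $\Sigma_l(u)$ be the sum of the $l$ largest entries of $u$. For $0<l<m$, define
\[\gamma_l=2\Sigma_l(u)-\Sigma_{l-1}(u)-\Sigma_{l+1}(u),\qquad \Delta_l=\Sigma_l(u)-\Sigma_l(u').\]
Thus $\gamma_l$ is the difference between the $l$th and $(l+1)$st largest entries of $u$. By Lemma~\ref{lem:average}, each $\Sigma_l$ of the difference of two trajectories is nonincreasing in time. In particular, $\Delta_l\geq0$.

When $\gamma_l>0$, let $I=I_l$ be the set of positions of the $l$ largest entries of $u$, with indicator vector $\one_I$. Since $\ip{u}{\one_I}>0$ and $b$ is nearest to $a$,
\begin{equation}\label{eq:nearest}
b+\epsilon\one_I\text{ is not a fixed point for any small }\epsilon>0.
\end{equation}
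Call $l$ \defn{stable} if $I$ also carries $l$ largest entries of $u'$. Let $\theta_l\in(0,1]$ be congruent to $ln/m$ modulo $1$. The next lemma, which rests on the integrality of the steps, is the main estimate.

\begin{lemma}\label{lem:locking}
If $\gamma_l>0$ and $l$ is stable, then $\Delta_l\geq\min(\gamma_l,\theta_l)$.
\end{lemma}

\begin{proof}
For $0\leq\tau\leq1$, put $z=b+\tau u$ and $\psi(\tau)=\ip{z-\pp(z)}{\one_I}$. Then $\psi(0)=0$, and $\psi(1)=\Delta_l$ by stability. Cut $[0,1]$ into finitely many intervals, on each of which $z$ stays in one cell. On such an interval,
\[\pp(z)=w(z+h)-\tfrac nm\one\qquad\text{for some }w\in\mathfrak S_m\text{ and }h\in\ZZ^m.\]
If $wI\neq I$, then $\psi$ has slope $\ip{u-wu}{\one_I}\geq\gamma_l$. If $wI=I$, then $\psi$ is constant and congruent to $ln/m$ modulo $1$.

The first interval is not of the second kind. Its cell is defined by inequalities $z_i-z_{i'}\geq c$, and any of these that is tight at $b$ has $u_i\geq u_{i'}$. So the cell contains $b+\epsilon\one_I$ for small $\epsilon>0$. If $wI=I$, this point is fixed, contrary to \eqref{eq:nearest}.

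Hence $\psi$ is nondecreasing, and positive for $\tau>0$. Either its slope is always at least $\gamma_l$, or it takes a positive value congruent to $\theta_l$ modulo $1$.
\end{proof}

\begin{lemma}\label{lem:large}
For every $l$, we have $\Delta_l\geq\gamma_l/2-1$.
\end{lemma}

\begin{proof}
Suppose not, and put $u(t)=a(t)-b(t)$. At each time $0\leq t\leq n$, the $l$th and $(l+1)$st largest entries of $u(t)$ differ by at least $\gamma_l-2\Delta_l>2$. A letter changes each entry of $u(t)$ by at most $1$. So the $l$ largest entries occupy the positions $I$ at all times.

Consider a wall $j$ between a position in $I$ and a position outside $I$. If $j-1\in I$, then $\gap_j(b(t))>2$ for all $t$, and $\Pi_j(b)=0$ by \eqref{eq:push}. If $j\in I$, then $\gap_j(a(t))>2$ for all $t$, and $\Pi_j(a)=0$. In this second case, Lemma~\ref{lem:monotone} and \eqref{eq:balance} give $\Pi_j(b)=\delta_j\leq\Pi_j(a)=0$.

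So the sorting along the trajectory of $b$ takes place within the maximal intervals of $I$ and of its complement. For $0<\epsilon\leq1$, the vectors $b(t)+\epsilon\one_I$ are weakly increasing, and they therefore form a trajectory. This contradicts \eqref{eq:nearest}.
\end{proof}

Write $\range(x)=\max_ix_i-\min_ix_i$. We follow two nonincreasing quantities,
\[D_k=\dist\big(a^k,\Fix(\pp)\big)^2,\qquad E_k=\sum_j\big(S_j(a^k)-S_j(a^\infty)\big).\]
Let $y$ be any fixed point and put $r=\range(a^k-y)$. Then
\begin{equation}\label{eq:DE}
D_k\leq mr^2/4,\qquad E_k\leq m^2r/3.
\end{equation}
The first inequality bounds a variance by the range. For the second, Lemma~\ref{lem:average} gives $\range(a^\infty-y)\leq r$. So $a^k-a^\infty$ has sum zero and range at most $2r$, and its $j$th partial sum is at most $2rj(m-j)/m$.

\begin{lemma}\label{lem:decay}
If $a^k$ is not fixed, then $D_{k+1}E_{k+1}\leq\big(1-\frac1{16m^2}\big)D_kE_k$.
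\end{lemma}

\begin{proof}
Put $R=\range(u)=\sum_l\gamma_l$. Let $L$ be the set of unstable $l$ with $\gamma_l>0$.

Suppose first that $\sum_{l\in L}\gamma_l\geq R/4$. For $l\in L$, there are $i\in I_l$ and $i'\notin I_l$ with $u'_i<u'_{i'}$. Every number between the $l$th and $(l+1)$st largest entries of $u$ then lies between $u_i$ and $u'_i$, or between $u_{i'}$ and $u'_{i'}$. It follows that $\sum_i|u_i-u'_i|\geq R/4$. The partial sums of $u-u'=a^k-a^{k+1}$ are nonnegative by Lemma~\ref{lem:monotone}. Hence, using \eqref{eq:DE},
\[E_k-E_{k+1}=\sum_jS_j(u-u')\geq\frac12\sum_i|u_i-u_i'|\geq\frac R8\geq\frac{3E_k}{8m^2}.\]

Now suppose that $\sum_{l\in L}\gamma_l<R/4$, and put $\eta=R/(16m)$. The indices with $\gamma_l<4\eta$ contribute at most $R/4$ to $\sum_l\gamma_l$. Each of the values $1/m',2/m',\dots,1$ occurs at most $d$ times as $\theta_l$, so at most $\eta m$ indices have $\theta_l<\eta$. Those among them with $\gamma_l\leq4$ also contribute at most $R/4$.

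Discard these two families and $L$. The remaining indices contribute at least $R/4$. Each of them has $\Delta_l\geq\eta$: use Lemma~\ref{lem:locking} if $\theta_l\geq\eta$, and otherwise Lemma~\ref{lem:large}, which gives $\Delta_l\geq\gamma_l/4$. Define $\gamma'_l\geq0$ from $u'$ as $\gamma_l$ was defined from $u$. Summation by parts on the decreasing rearrangements of $u$ and $u'$ gives
\[D_k-D_{k+1}\geq|u|^2-|u'|^2=\sum_l\Delta_l(\gamma_l+\gamma_l')\geq\frac{\eta R}4=\frac{R^2}{64m}\geq\frac{D_k}{16m^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:time}]
If a fixed point has $\gap_j>n$, then by \eqref{eq:push} its trajectory has no push at wall $j$. The entries on the two sides then evolve independently, and we may shrink this gap to $n$ while keeping the point fixed. So some fixed point $y$ has all gaps at most $n$, and $\range(a^0-y)\leq mn$. By \eqref{eq:DE}, $D_0E_0\leq m^6n^3/12$.

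If $a^k$ is not fixed, then $a^{k+1}-a^k$ is a nonzero vector in $\frac1m\ZZ^m$ with sum zero. Its length is at least $\sqrt2/m$ and at most $2\sqrt{D_k}$. Thus $D_k\geq1/(2m^2)$, and also $E_k\geq1/m$. Lemma~\ref{lem:decay} now gives $k\leq16m^2\ln(m^9n^3/6)$, and therefore $k+1\leq48m^2\ln(m^3n)$.
\end{proof}

\begin{remark}
The entries of $a^\infty$ are distinct modulo $1$, so $a^\infty$ is regular. Its trajectory reveals the itinerary $\ww$. Hence $O(m^2n\log(mn))$ applications of letters produce explicit inequalities for $\Fix(\pp)$, as well as the weave and region of $\pp$.
\end{remark}

\subsection{The Lower Bounds}
\emph{Now $\pp$ is the diagonal word and $N=n/m$.} Here $\delta_j=\lceil jN\rceil-jN\in[0,1)$. The word is increasing, and the letter $i$ occurs $q_i\in\{\lfloor N\rfloor,\lceil N\rceil\}$ times. We use a comparison in the spirit of the least action principle for chip-firing.

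\begin{lemma}\label{lem:barrier}
Suppose that $x\preceq y$. Let $y'$ have all gaps greater than $1$, and suppose that $S_j(y')\leq S_j(y+e_i)$ for all $j$, with equality at $j=m$. Then $x':=\sort(x+e_i)\preceq y'$.
\end{lemma}

\begin{proof}
The function $j\mapsto S_j(x')-S_j(y')$ vanishes at $0$ and $m$. Suppose that it has a negative minimum at $j$. Then the push at wall $j$ is positive. By \eqref{eq:push}, the second difference $\gap_j(x')-\gap_j(y')$ is negative, which is impossible at a minimum.
\end{proof}

\begin{proof}[Proof of the logarithmic bound in Theorem~\ref{thm:time}]
We may assume $N>40$. Put
\[\lambda=\cos\frac\pi m,\qquad\sigma_j=\lambda^j\sin\frac{\pi j}m,\qquad K=\frac N{2(1-\lambda^2)}.\]
The vector $\sigma$ is the classical slowest mode of the Gauss--Seidel iteration on a path. It satisfies $\sigma_0=\sigma_m=0$, $0\leq\sigma_j\leq1$, and
\begin{equation}\label{eq:GS}
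\lambda^2\sigma_{j-1}+\sigma_{j+1}=2\lambda^2\sigma_j.
\end{equation}
Let $c$ be the vector with the same sum as $a^0$ and all gaps equal to $N+3$. For $k\geq0$ and $0\leq i\leq m$, define $y^{k,i}$ by
\[S_j(y^{k,i})=S_j\big(c+q_0e_0+\dots+q_{i-1}e_{i-1}\big)+\begin{cases}K\lambda^{2k+2}\sigma_j&\text{if }j\leq i,\\ K\lambda^{2k}\sigma_j&\text{if }j>i.\end{cases}\]
We claim that all gaps of $y^{k,i}$ are at least $2$. If $i=j$, the first term contributes $N+3-q_{j-1}\geq2$ to $\gap_j$, and the second contributes $0$ by \eqref{eq:GS}. If $i\neq j$, the first contributes at least $N+2$, and by \eqref{eq:GS} the second contributes at least $-2K(1-\lambda^2)=-N$.

In particular, $a^0\preceq y^{0,0}$. While the $q_i$ copies of the letter $i$ act, move from $y^{k,i}$ to $y^{k,i+1}$ in $q_i$ equal steps. Each step adds $e_i$ and weakly lowers $S_{i+1}$, so Lemma~\ref{lem:barrier} applies. Since $\delta_j\geq0$, we also have $y^{k,m}\preceq y^{k+1,0}+N\one$. By induction, $a^k\preceq y^{k,0}$ for all $k$. That is,
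\[S_j(a^k)-S_j(c)\geq K\lambda^{2k}\sigma_j.\]

Suppose that $a^k$ is fixed. Its total push at wall $j$ is $\delta_j<1$. Just after the last letter $j-1$, the gap at wall $j$ is thus at most $\gap_j(a^k)-q_{j-1}+2$. This number must be nonnegative, so $\gap_j(a^k)\geq N-3$. The second differences of $S_j(a^k)-S_j(c)$ are then at least $-6$, and
\[K\lambda^{2k}\sigma_j\leq3j(m-j)\leq3m^2/4.\]
Take $j=\lfloor m/2\rfloor$. Then $\sigma_j\geq2/5$: check $m=3,4$ directly, and for $m\geq5$ use $\lambda^j\geq1-\pi^2/(4m)\geq1/2$. Also $K\geq Nm^2/20$. Hence $\lambda^{2k}\leq40/N$. The bound follows from $-\ln\lambda^2\leq\tan^2(\pi/m)\leq27/m^2$.
\end{proof}

\begin{proof}[Proof of the coprime bound in Theorem~\ref{thm:time}]
The diagonal word fixes $N(0,1,\dots,m-1)$, because its letters carry the lowest entry from $0$ to $n$ and leave the other entries in place. For $d=1$, this is the only fixed point up to multiples of $\one$.

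Let $x$ be weakly increasing with sum zero, and put $x'=\pp(x)$. Entries only increase along a trajectory, so
\[|x'|^2+mN^2-|x|^2=\sum_t\big(2x_{p_t}(t-1)+1\big)\leq2\ip{x'}{s}+2nN+n.\]
As $\ip{x'}{s}\leq0$, each round raises the squared norm by at most $n(m+n)/m$. After centering, $a^0$ has squared norm $(m^2-1)/(12m)$, and the fixed point has $n^2$ times this squared norm. Dividing the difference by $n(m+n)/m$ gives the bound.
\end{proof}

\end{document}
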